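\documentclass[a4paper]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[british]{babel}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Stable constraint propagation by choice of the time foliation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Constraint violations in general relativity are usually damped by changing the evolution equations. For the Weyl system, Frauendiener and Vogel studied the effect of changing only the time foliation. They froze the coefficients of the decoupled subsidiary system, found two necessary conditions for stability and conjectured that these are sufficient. We prove the conjecture, but we also show that the conditions do not imply stability of the actual equation. We then treat that equation without freezing. On a spatially compact domain of bounded geometry whose boundary can be crossed outwards, a foliation with uniformly decaying constraint violations exists if and only if every event can signal to the boundary within a bounded time. In that case any prescribed exponential rate can be achieved, in $L^2$ and pointwise, whatever boundary conditions are used. This applies to every Kerr exterior, including the extremal one, from the horizon to null infinity. On closed slices the $L^2$ norm cannot decay uniformly faster than the volume to the power $-5/6$, and this bound is attained.
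\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\noindent
A free evolution scheme for the Einstein equations imposes the constraints once and relies on the evolution equations to maintain them. The fate of small errors is then decided by the subsidiary system, i.e., by the equations which propagate the constraint quantities. This system may amplify errors in the interior of the computational domain, and it may carry new ones in from the boundary.

Most remedies for the first problem change the equations. Damping by auxiliary variables or by lower order terms was proposed in~\cite{BFHR,GCHM}. Rigorous damping results on black hole backgrounds have been obtained for modified wave gauge equations by Hintz and Vasy~\cite{HV} and, on subextremal Kerr space-times, by Hintz~\cite{Hintz}. The second problem can be solved for the Bianchi equation by adapting the evolution system to the boundary~\cite{FN,SVK}, or by determining part of the boundary data from the subsidiary system~\cite{BFSW}. Growth rates have been studied by mode analysis~\cite{YS} and with energy norms~\cite{LS}. Decay of a Weyl constraint energy has recently been noted for a hyperboloidal formulation linearised about Minkowski space~\cite{ZNB}.

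Frauendiener and Vogel~\cite{FV} asked what can be gained if the equations are kept and only the foliation is varied. They considered the Weyl system, decoupled its subsidiary system from the other constraints and froze the coefficients. The Routh-Hurwitz criterion then gave two necessary conditions for asymptotic stability, called RH.5 and RH.6, on the extrinsic curvature and the acceleration. Their sufficiency for the frozen system was conjectured on numerical evidence, and we know of no published proof. The frozen analysis also leaves open whether the actual solutions decay, and whether a given space-time has a stabilising foliation at all.

In the present paper we answer these questions for the same decoupled system. The conjecture is true, and its proof is short. The conditions RH.5 and RH.6 turn out, however, to be neither sufficient nor necessary once the coefficients are no longer frozen. Our main result is an exact criterion for the unfrozen equation. A stabilising foliation exists precisely when every event of the domain can send a signal to the boundary within a bounded time. If this is so, then the choice of foliation alone produces any prescribed rate of decay, and the same foliation prevents constraint violations from entering through the boundary. No symmetry, stationarity or smallness is assumed.

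The paper is organised as follows. Section~\ref{sec:method} describes the idea. In sections~\ref{sec:reduction} and~\ref{sec:propagation} we fix the setting and derive a balance law for the constraint quantity. Section~\ref{sec:stability} contains the proofs, two calculations being deferred to the appendices. The theorems are collected in section~\ref{sec:results} and applied to anti-de Sitter and black hole space-times. We close with a discussion of their limitations.

\section{General description of the method}
\label{sec:method}

\noindent
This section is meant as orientation and is not used in the proofs. The foliation acts on a constraint violation in two ways.

The first is transport. Violations of the Weyl constraints travel with at most half the speed of light relative to the observers normal to the foliation. If the leaves are nearly null, these observers move at nearly the speed of light and take the violations with them. One would therefore like to tilt the leaves so that all observers head for the boundary. This cannot be done smoothly everywhere, since observers heading for different parts of the boundary have to separate somewhere.

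The second is dilution. We will see that, in a norm weighted with a suitable power of the lapse, every concave contribution to the Hessian of the time function damps all components of the violation. Concavity in a single direction is enough.

The two effects complement each other. Let $w(p)$ be the earliest time at which a signal from the event $p$ can leave the domain. The level sets of $w$ are null where they are smooth, and they have creases where two escape routes tie. Since $w$ is a minimum, the creases are always concave. Rounding them off over a width $\eps$ gives a foliation for which, at every point, either transport is effective or dilution is of order $1/\eps$.

The concavity of arrival times is well known in control theory~\cite{CS} and, as the semi-convexity of horizons, in relativity~\cite{CDGH}. Our smoothing is a variant of the regularised maximum of complex analysis~\cite{Richberg}, and the use of exponential weights along escaping characteristics is classical. The resulting criterion resembles the geometric control condition of~\cite{BLR}. It is much weaker, however: it asks for one escaping curve from each event, not for the escape of all rays, so trapped null geodesics do no harm.

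\section{Hyperbolic reduction}
\label{sec:reduction}

\subsection{(3+1)-decomposition}

We use the signature $(-,+,+,+)$, opposite to that of~\cite{FV}, so that the spatial metric is positive. A time function $t$ with leaves $\Sigma_t$ determines the lapse $N$, the future unit normal $n_b=-N\nabla_bt$ and the metric $h_{bc}=g_{bc}+n_bn_c$ with connection $D$. The extrinsic curvature, its trace and the acceleration are
\[
\chi_{bc}=h_b{}^d\nabla_dn_c,\qquad \theta=\chi_b{}^b,\qquad a_b=n^c\nabla_cn_b=D_b\log N .
\]
We write $\del$ for the Fermi-Walker derivative of spatial tensors along $n$. Dot and cross products refer to $h$ and are extended bilinearly to complex vectors. A vector $X$ applied to a function $f$ is written $X(f)$.

It is useful to collect the derivatives of the foliation in the symmetric space-time tensor
\begin{equation}
\label{eq:W}
W_{bc}:=-N\nabla_b\nabla_ct=\nabla_bn_c-n_c\nabla_b\log N .
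\end{equation}
For spatial vectors $e,e'$ we have
\begin{equation}
\label{eq:Wcomp}
W(e,e')=\chi(e,e'),\qquad W(n,e)=a\cdot e,\qquad W(n,n)=n(\log N).
\end{equation}

\subsection{The Weyl system}

The electric and magnetic parts of the Weyl field combine into a complex, symmetric, trace-free spatial tensor $\Psi_{bc}$. The Bianchi equation splits into the symmetric hyperbolic evolution equation
\begin{equation}
\label{eq:weyl}
\del\Psi_{bc}+i\epsilon_{de(b}(D^d+2a^d)\Psi_{c)}{}^e
=-2\theta\Psi_{bc}+3\chi^d{}_{(b}\Psi_{c)d}-h_{bc}\chi^{de}\Psi_{de}
\end{equation}
and the constraint $\F_c=0$, where
\[
\F_c:=D^b\Psi_{bc}+i\epsilon_{cbe}\chi_d{}^b\Psi^{de} .
\]
This is the system of~\cite[sect.~3]{FV}. We do not modify it.

\subsection{The computational domain}
\label{sec:domain}

Let $\widehat\Sigma$ be a closed oriented 3-manifold, $\varrho$ a smooth function on it with regular value $0$, and $\Sigma=\{\varrho\le0\}$. The case $\Sigma=\widehat\Sigma$ is allowed. The domain and its boundary are
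\[
\U=[0,\infty)\times\Sigma,\qquad \B=[0,\infty)\times\del\Sigma .
\]
The first coordinate $T$ serves as a reference time. We make two assumptions.
\begin{description}
\item[D.1] The metric is the restriction to $\U$ of a metric
\[
g=-\alpha^2dT^2+\sigma_{kl}(dx^k+\beta^kdT)(dx^l+\beta^ldT)
\]
on $\R\times\widehat\Sigma$, with $\alpha>0$ and $\sigma$ Riemannian, for which $\alpha^{\pm1}$, $\beta$ and $\sigma^{\pm1}$ are bounded together with each of their derivatives.
\item[D.2] The boundary can be crossed outwards. More precisely, the function
\[
\kappa:=\max\{X(\varrho): X\text{ causal},\ X(T)=1\}
\]
has a positive lower bound on $\B$.
\end{description}
The extension in D.1 is auxiliary and need not satisfy any field equation. Assumption D.2 admits time-like boundaries, excision boundaries, future horizons and future null infinity.

A smooth function $t$ on $\U$, or its foliation, is called \emph{admissible} if $t-T$ and each of its derivatives are bounded, $dt$ is uniformly time-like with the orientation of $dT$, and $\del_Tt$ has a positive lower bound on $\B$. We put $d_0=\sup|t-T|$ and consider only leaves with $t>d_0$. They are compact, have uniformly bounded geometry and meet $\B$ uniformly transversally. Since $t-T$ is bounded, an exponential rate in $t$ is the same rate in $T$, and nothing can be gained by relabelling the leaves.

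Finally, we say that $\U$ satisfies the \emph{escape condition} if the following holds.
\begin{description}
\item[E] There is a number $L$ such that from every $p\in\U$ some future directed causal curve reaches $\B$ at a time $T\le T(p)+L$.
\end{description}

\section{Constraint propagation}
\label{sec:propagation}

\noindent
When the constraints which do not belong to the Weyl system are set to zero, $\F$ obeys the \emph{decoupled subsidiary equation}~\cite[eq.~(5.1)]{FV}
\begin{equation}
\label{eq:sub}
\cL\F:=\del\F+\tfrac i2\,(\curl\F+3a\times\F)-\M\F=0,
\qquad \M:=\tfrac12\chi-\tfrac32\theta h .
\end{equation}
All our results concern this equation. It is symmetric hyperbolic, with speeds $0$ and $\pm\frac12$ relative to $n$.

It is also conformally invariant. Under $g\to\Omega^2g$ we have $a\to a+D\log\Omega$ and $\M_b{}^c\to\Omega^{-1}(\M_b{}^c-4n(\log\Omega)h_b{}^c)$, so $\F_c\to\Omega^{-3}\F_c$ maps solutions to solutions.

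Let now $Z$ be any complex spatial vector field, and define the real vectors
\begin{equation}
\label{eq:current}
S=-i\,\bar Z\times Z,\qquad Y=|Z|^2n+\tfrac12S .
\end{equation}
Note that $|S|\le|Z|^2$. From $D_bS^b=-2\Im(\bar Z\cdot\curl Z)$ and $i\bar Z\cdot(a\times Z)=a\cdot S$ we get
\[
2\Re(\bar Z\cdot\cL Z)=n(|Z|^2)+\tfrac12D_bS^b+3a\cdot S-2\M(\bar Z,Z).
\]
Since $\nabla_bn^b=\theta$ and $\nabla_bS^b=D_bS^b+a\cdot S$, this is the balance law
\begin{equation}
\label{eq:balance}
\nabla_bY^b=\chi(\bar Z,Z)-2\theta|Z|^2-\tfrac52\,a\cdot S+2\Re(\bar Z\cdot\cL Z).
\end{equation}
It remains valid if $Z$ carries further spatial indices, which are summed over in all quadratic expressions.

We apply it to $Z=D^m\F$, written in an orthonormal triad $e_b$ as a family of vectors $Z_{b_1\dots b_m}$. Up to terms without derivatives, the commutators are $[D_b,N\del]=N\chi_b{}^cD_c$ and $[D_b,N\curl]=Na_b\curl$. Differentiating $N\cL\F=0$ therefore gives
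\begin{equation}
\label{eq:commuted}
\cL Z=R_mZ+O\Bigl(\sum_{l<m}|D^l\F|\Bigr),
\end{equation}
where
\[
(R_mZ)_{b_1\dots b_m}=-\sum_{r=1}^m\sum_{c=1}^3
\bigl(\chi_{b_rc}\,Z_{b_1\dots c\dots b_m}+\tfrac i2\,a_{b_r}\,e_c\times Z_{b_1\dots c\dots b_m}\bigr)
\]
with $c$ in the $r$-th position. For an admissible foliation the implied constant is uniform on $\U$. For $m=0$ the right hand side of~\eqref{eq:commuted} vanishes.

Now we weight the current with $N^{-3}e^{-\Lambda(T-t)}$, where $\Lambda$ is a constant. Calling this weight $e^\phi$, we obtain
\begin{equation}
\label{eq:weighted}
e^{-\phi}\,\nabla_b(e^\phi Y^b)=Q_m[W](Z)-\Lambda\,Y(T-t)+O\Bigl(|Z|\sum_{l<m}|D^l\F|\Bigr)
\end{equation}
with
\begin{equation}
\label{eq:Q}
Q_m[W](Z):=\chi(\bar Z,Z)-\bigl(2\theta+3n(\log N)\bigr)|Z|^2-4a\cdot S+2\Re(\bar Z\cdot R_mZ).
\end{equation}
By~\eqref{eq:Wcomp}, this expression is linear in $W$ for fixed $n$. We may thus evaluate $Q_m$ on any symmetric tensor in place of $W$.

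\section{Stability analysis}
\label{sec:stability}

\noindent
We first settle the frozen problem. In sections~\ref{sec:concave} to~\ref{sec:decay} we construct the stabilising foliations, and in section~\ref{sec:obstruction} we show that the escape condition is necessary.

\subsection{The frozen system}
\label{sec:frozen}

Freezing the coefficients of~\eqref{eq:sub} and taking a Fourier transform as in~\cite{FV} leads to the propagation tensor
\[
\cP(k)=H+\tfrac12\,k\times{},\qquad H:=\M-\tfrac{3i}2\,a\times{}.
\]
Here $H$ is Hermitian and $k\times{}$ is anti-Hermitian. In our signature the conditions of~\cite{FV} read
\begin{description}
\item[RH.5] $\M$ is negative definite;
\item[RH.6] $\det\M<\frac94\M(a,a)$.
\end{description}
Expanding in an eigenbasis of $\M$ gives $\det H=\det\M-\frac94\M(a,a)$.

If $H$ is negative definite, then so is its real part $\M$, and $\det H<0$. Thus both conditions hold. Conversely, assume the conditions and replace $a$ by $sa$ with $0\le s\le1$. The determinant stays negative and $H$ is negative definite at $s=0$, hence also at $s=1$. So RH.5 and RH.6 together say exactly that the largest eigenvalue $\lambda_+$ of $H$ is negative.

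For a solution of $\dot v=\cP(k)v$ we have $\frac{d}{dt}|v|^2=2\,\bar v\cdot Hv\le2\lambda_+|v|^2$. Since $\cP(0)=H$, it follows that
\begin{equation}
\label{eq:frozen}
\sup_k\bigl\|e^{t\cP(k)}\bigr\|=e^{\lambda_+t}\qquad(t\ge0).
\end{equation}
This proves the conjectured sufficiency. The stronger statement tested numerically in~\cite{FV}, that every coefficient of the third Hurwitz determinant is positive, is proved in appendix~\ref{sec:hurwitz}.

\subsection{Concave time functions}
\label{sec:concave}

We claim that for every real covector $\xi$ and $m\le2$
\begin{equation}
\label{eq:concave}
Q_m[\xi\otimes\xi](Z)\le-\tfrac15\,(x^2+y^2)\,|Z|^2,
\end{equation}
where $y=\xi(n)$ and $x$ is the length of the spatial part of $\xi$.

Choose $e_1$ along that spatial part. In~\eqref{eq:Q} we then have to put $\chi=x^2e_1\otimes e_1$, $\theta=x^2$, $a=xy\,e_1$ and $n(\log N)=y^2$. Consider the $r$-th summand of $R_m$, and display only the $r$-th index of $Z$. Because $|\sum_ce_c\times Z_c|\le\sqrt2\,|Z|$, its contribution to $Q_m$ is at most
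\[
-2x^2|Z_1|^2+\sqrt2\,x|y|\,|Z_1|\,|Z|\le\tfrac14y^2|Z|^2 .
\]
Next we split the vector index of $Z$ into parts $Z_\parallel$ along $e_1$ and $Z_\perp$ orthogonal to it. Then $\chi(\bar Z,Z)=x^2|Z_\parallel|^2$ and $|e_1\cdot S|\le|Z_\perp|^2$. For $m\le2$ we arrive at
\[
Q_m[\xi\otimes\xi](Z)\le-\bigl(x^2+\tfrac52y^2\bigr)|Z_\parallel|^2-\bigl(2x^2-4x|y|+\tfrac52y^2\bigr)|Z_\perp|^2 .
\]
As $(2-\frac15)(\frac52-\frac15)>4$, this implies~\eqref{eq:concave}. The factor $N^{-3}$ in the weight was chosen for this purpose. Without it the form would be indefinite.

\subsection{Nearly null time functions}
\label{sec:null}

By conformal invariance and D.1 we may assume $\alpha=1$ from now on. Oriented 3-manifolds are parallelisable, so we can complete $E_0=-\nabla T$ to a global orthonormal frame $E_0,\dots,E_3$ which is bounded with all derivatives. For a covector $\xi$ we write $(\xi_0,\vec\xi\,)$ for its frame components, and $\|\cdot\|$ denotes the Euclidean norm of frame components. The causal vectors with $X(T)=1$ are $X_u=E_0+u^kE_k$ with $|u|\le1$. We define
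\[
\mu(\xi):=\min_{|u|\le1}\xi(X_u)=\xi_0-|\vec\xi\,| .
\]
This function is concave, positively homogeneous and $\sqrt2$-Lipschitz, and $\mu(\xi+c\,dT)=\mu(\xi)+c$. It is positive exactly on the time-like covectors with the orientation of $dT$.

Let $\xi=dt$ be such a covector. Since $|DT|<n(T)$ and $n(T)\ge1$, the current~\eqref{eq:current} satisfies
\begin{equation}
\label{eq:YT}
\tfrac12|Z|^2\le\tfrac12n(T)|Z|^2\le Y(T)\le\tfrac32n(T)|Z|^2 .
\end{equation}
Moreover, $n(T)=N\xi_0$ and $N^{-2}=\mu(\xi)(\xi_0+|\vec\xi\,|)\le2\xi_0\mu(\xi)$. Therefore
\begin{equation}
\label{eq:transport}
Y(t)=N^{-1}|Z|^2\le2\mu(dt)\,n(T)|Z|^2\le4\mu(dt)\,Y(T).
\end{equation}
Here it is essential that the constraint violations are slower than light.

\subsection{The arrival time}
\label{sec:arrival}

We now assume the escape condition. Four small parameters will be chosen, in the order $\delta,\ell,\eta,\eps$. Only the last will depend on the desired rate. Fix $0<\delta\le\frac1{48}$ such that $\delta\|\del_T\|\le\frac12$.

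By D.1 and D.2 there are $c_0,\ell_0>0$ such that $\kappa\ge c_0$ and $d\varrho\neq0$ on the collar $\{|\varrho|\le\ell_0,\ T\ge0\}$. On this collar we have the smooth covector field
\[
\omega:=dT-\kappa^{-1}d\varrho,\qquad\mu(\omega)=0 .
\]
Let $\ell\le\min(\ell_0,c_0/2)$. From a point of the collar with $|\varrho|\le\ell$ one reaches $\varrho=\ell$ within the time $2\ell/c_0\le1$, by following the vector $X_u$ which maximises $X_u(\varrho)$.

Take a smooth non-increasing function $\zeta$ with $\zeta=1$ on $(-\infty,0]$ and $\zeta=0$ on $[1,\infty)$. On $\R\times\widehat\Sigma$ we define
\begin{equation}
\label{eq:arrival}
b:=T+(L+2)\,\zeta(\varrho/\ell),\qquad w(p):=\min_{q\in J^+(p)}b(q).
\end{equation}
Only points with $T(q)\le T(p)+L+2$ compete. They form a compact set by global hyperbolicity, so the minimum exists. The escape condition gives
\begin{equation}
\label{eq:wbound}
T\le w\le T+L+1<b\qquad\text{on }\U .
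\end{equation}

Consider piecewise smooth functions $u$ from an interval $[0,s]$, $s\le L+2$, to the closed unit ball. Let $\Phi$ denote the time-$s$ flow of the time dependent vector field $X_{u(\cdot)}$. Then $T\circ\Phi=T+s$, and $\Phi(p)\in J^+(p)$ for all $p$. Every competing point is of this form, so $w$ is the pointwise minimum of the smooth functions $b\circ\Phi$. By Gronwall's inequality their derivatives of each positive order are bounded independently of $u$ and $s$. In particular, $w$ is Lipschitz and hence differentiable on a dense set.

Let $p$ be an interior point of $\U$ at which $w$ is differentiable, and let $f=b\circ\Phi$ attain the minimum at $p$. Since $f\ge w$ with equality at $p$, we have $df=dw$ there. The function $w$ does not decrease along future directed causal curves, so $\mu(dw)\ge0$. By~\eqref{eq:wbound} the minimising curve has positive duration. As $w$ is constant along it, $\mu(dw)\le0$. Thus
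\begin{equation}
\label{eq:eikonal}
\mu(df)=0\qquad\text{at }p .
\end{equation}

Suppose in addition that $\varrho(p)\ge-\ell$. Then $s\le w(p)-T(p)\le2\ell/c_0$, so that $d(\varrho\circ\Phi)=d\varrho+O(\ell)$ with a constant independent of $\ell$. By~\eqref{eq:arrival} we have $df=dT-\lambda\,d(\varrho\circ\Phi)$ at $p$ for some $\lambda\ge0$. Now~\eqref{eq:eikonal} says that $\lambda(\kappa+O(\ell))=1$, whence $df=\omega+O(\ell)$. We fix $\ell$ so small that
\begin{equation}
\label{eq:nearbdry}
\|df-\omega\|\le\tfrac12\delta\qquad\text{at all such }p .
\end{equation}

\subsection{Smoothing the creases}
\label{sec:smoothing}

Embed $\widehat\Sigma$ in a Euclidean space, and let $|p-q|$ be the resulting distance on $\R\times\widehat\Sigma$. Let $A_0$ be a common Lipschitz constant of the functions $b\circ\Phi$. For $0<\eta\le1$ choose a uniformly separated family of interior points $p_j\in\U$ at which $w$ is differentiable, such that every point of $\U$ is within $\eta$ of one of them. With a minimising flow $\Phi_j$ for $p_j$, put
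\[
f_j(p):=b(\Phi_j(p))+|p-p_j|^2 .
\]
On $\U$ we then have
\begin{equation}
\label{eq:net}
f_j\ge w+|p-p_j|^2,\qquad\min_jf_j\le w+2A_0\eta+\eta^2 .
\end{equation}

Let $\psi(s)=e^{s-1/s}$ for $s>0$ and $\psi(s)=0$ otherwise. This function is smooth, and $\psi(1)=1$. For $s>0$ we have $\psi'=(1+s^{-2})\psi$ and $\psi''-\psi'=s^{-4}(s-1)^2\psi$, so
\begin{equation}
\label{eq:psi}
\psi''\ge\psi'\ge\psi\ge0 .
\end{equation}
For $0<\eps\le\eta$ we define a smoothed minimum $\tau$ of the $f_j$ by
\begin{equation}
\label{eq:tau}
\sum_j\psi\Bigl(\frac{\tau-f_j}{\eps}\Bigr)=1 .
\end{equation}
The sum is locally finite. There is a unique solution, and $\min f_j<\tau\le\min f_j+\eps$. Write $\psi_j'$ and $\psi_j''$ for the derivatives of $\psi$ at the $j$-th argument. Since $\sum_j\psi'_j\ge1$ by~\eqref{eq:psi}, the function $\tau$ is smooth.

We call $j$ \emph{active} at $p\in\U$ if $f_j(p)<\tau(p)$. By~\eqref{eq:net} this implies $|p-p_j|^2\le(2A_0+2)\eta$. In view of~\eqref{eq:eikonal}, \eqref{eq:nearbdry} and the uniform bound on second derivatives, we can therefore fix $\eta$ so small that for every active $j$
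\begin{equation}
\label{eq:active}
|\mu(df_j)|\le\delta\quad\text{on }\U,\qquad\|df_j-\omega\|\le\delta\quad\text{on }\B .
\end{equation}
The number of active indices is bounded. From now on, constants denoted by $C$, $C_1$, $C_2$, $c_1$ or $N_0$ are positive and independent of $\eps$.

Differentiating~\eqref{eq:tau} twice gives
\begin{equation}
\label{eq:dtau}
d\tau=\sum_j\pi_j\,df_j,\qquad
\nabla\nabla\tau=\sum_j\pi_j\nabla\nabla f_j-\frac1\eps\sum_j\tilde\pi_j\,\xi_j\otimes\xi_j,
\end{equation}
where
\[
\xi_j=df_j-d\tau,\qquad\pi_j=\frac{\psi_j'}{\sum_l\psi_l'},\qquad\tilde\pi_j=\frac{\psi_j''}{\sum_l\psi_l'} .
\]
Only active indices contribute, $\sum_j\pi_j=1$, and $\pi_j\le\tilde\pi_j\le C$. Our time function is
\begin{equation}
\label{eq:t}
t:=(1-2\delta)\,\tau+2\delta\,T .
\end{equation}

Let us check that it is admissible. By~\eqref{eq:wbound}, \eqref{eq:net} and~\eqref{eq:dtau} we have $|t-T|+\|dt\|\le C$. The concavity of $\mu$ and~\eqref{eq:active} give $\mu(d\tau)\ge-\delta$, so that $\mu(dt)\ge\delta$. Consequently,
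\begin{equation}
\label{eq:uniform}
N_0\le N\le C,\qquad n(T)\le C,\qquad\|W\|\le C/\eps .
\end{equation}
Further differentiation of~\eqref{eq:tau} shows that all higher derivatives are bounded for fixed $\eps$. On $\B$ we have $\|d\tau-\omega\|\le\delta$ and $\omega(\del_T)=1$, hence $\del_Tt\ge\frac12$.

If $g$ is independent of $T$, we choose the frame independent of $T$ as well. Then $w-T$ and $b\circ\Phi-T$ are functions on $\widehat\Sigma$. In this case we take finitely many points $p_j$ whose projections are $\eta$-dense in $\Sigma$, and we use only the spatial distance in the definition of $f_j$. The argument is unchanged, and $t-T$ is independent of $T$.

\subsection{The decay estimate}
\label{sec:decay}

Transport and dilution are both controlled by the variance
\[
V:=\sum_j\pi_j\|\xi_j\|^2 .
\]
By~\eqref{eq:W} and~\eqref{eq:dtau}, the tensor $W$ differs from $\eps^{-1}(1-2\delta)N\sum_j\tilde\pi_j\,\xi_j\otimes\xi_j$ by a term bounded independently of $\eps$. Since $n(T)\le C$, the expression $x^2+y^2$ in~\eqref{eq:concave} is uniformly comparable to $\|\xi\|^2$. Hence, for $m\le2$,
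\begin{equation}
\label{eq:dilution}
Q_m[W](Z)\le\Bigl(C_1-\frac{c_1}\eps V\Bigr)|Z|^2 .
\end{equation}

On the other hand, some active index has $\|\xi_j\|^2\le V$. So $\mu(d\tau)\le\delta+\sqrt{2V}$ by~\eqref{eq:active}, and
\[
4\mu(dt)\le12\delta+4\sqrt{2V}\le\tfrac12+32V .
\]
With~\eqref{eq:transport} and~\eqref{eq:YT} we find
\begin{equation}
\label{eq:escape}
Y(T-t)\ge\bigl(\tfrac12-32V\bigr)Y(T)\ge\bigl(\tfrac14-C_2V\bigr)|Z|^2 .
\end{equation}

Given a rate $\gamma\ge1$, we now choose
\[
\Lambda=4C_1+\frac{8(\gamma+1)}{N_0},\qquad\eps=\min\Bigl(\eta,\frac{c_1}{C_2\Lambda}\Bigr).
\]
Both $\Lambda$ and $1/\eps$ are at most $C\gamma$. The terms containing $V$ in~\eqref{eq:dilution} and~\eqref{eq:escape} then combine with a favourable sign, and everywhere on $\U$
\begin{equation}
\label{eq:bulk}
Q_m[W](Z)-\Lambda\,Y(T-t)\le-\frac{2(\gamma+1)}N\,|Z|^2 .
\end{equation}

It remains to look at the boundary. There $\|d\tau-\omega\|\le\delta$ and $\mu(\omega)=0$, so $\mu(dt)\le4\delta$. By~\eqref{eq:transport} we have $Y(t)\le16\delta\,Y(T)$, and then~\eqref{eq:t} gives $Y(\tau)\le15\delta\,Y(T)$. Since $Y$ is causal, $\|Y\|\le\sqrt2\,Y(T)$. Thus $\omega(Y)\le17\delta\,Y(T)\le\frac12Y(T)$, and
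\begin{equation}
\label{eq:outflow}
Y(\varrho)=\kappa\bigl(Y(T)-\omega(Y)\bigr)\ge\tfrac12\kappa\,Y(T)\ge0\qquad\text{on }\B .
\end{equation}
The flux is outgoing for every value of $Z$, even where $\B$ is time-like.

Put $I_m(t)=\int_{\Sigma_t}e^\phi|D^m\F|^2\,d\!\vol$. We integrate~\eqref{eq:weighted} between two leaves, using the space-time volume element $N\,dt\,d\!\vol$. By~\eqref{eq:bulk} and~\eqref{eq:outflow},
\begin{equation}
\label{eq:energy}
\dot I_0\le-2(\gamma+1)I_0,\qquad
\dot I_m\le-(2\gamma+1)I_m+C_\gamma\sum_{l<m}I_l\quad(m=1,2).
\end{equation}
The weight satisfies $\sup e^\phi/\inf e^\phi\le Ce^{C\gamma}$, so the first inequality yields
\begin{equation}
\label{eq:L2}
\|\F\|_{L^2(\Sigma_{t_2})}\le C\,e^{-\gamma(t_2-t_1-C)}\,\|\F\|_{L^2(\Sigma_{t_1})} .
\end{equation}
Integrating the others in turn shows that the $H^2$ norm decays at the rate $\gamma$ as well. The Sobolev inequality holds uniformly on the leaves of an admissible foliation, and therefore
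\begin{equation}
\label{eq:sup}
\sup_{\Sigma_{t_2}}|\F|\le C_\gamma\,e^{-\gamma(t_2-t_1)}\,\|\F\|_{H^2(\Sigma_{t_1})} .
\end{equation}

\subsection{The obstruction}
\label{sec:obstruction}

Now let the foliation be arbitrary. Let $O\subset\Sigma_{t_1}$ be a non-empty open set from which no future directed causal curve reaches $\B$ at a time $t\le t_2$. In appendix~\ref{sec:packets} we follow wave packets along the normal curves and show that
\begin{equation}
\label{eq:lower}
\sup_{\F}\frac{\|\F\|_{L^2(\Sigma_{t_2})}}{\|\F\|_{L^2(\Sigma_{t_1})}}
\ge\Bigl(\frac{\vol O}{\vol\Sigma_{t_2}}\Bigr)^{5/6}.
\end{equation}
The supremum is taken over the non-zero smooth solutions on $t_1\le t\le t_2$ which vanish near $\B$.

Suppose that the escape condition fails and that $t$ is admissible. For each large $L$ there is an event $p\in\U$ which cannot signal to $\B$ up to the time $T(p)+L$. We take
\[
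t_1=T(p)+d_0+1,\qquad t_2=T(p)+L-d_0,\qquad O=I^+(p)\cap\Sigma_{t_1},
\]
so that~\eqref{eq:lower} applies. The integral curve of $E_0$ from $p$ meets $\Sigma_{t_1}$ at a point $q$ with $1\le T(q)-T(p)\le2d_0+1$. By D.1, the set $I^+(p)$ contains a ball of fixed radius around $q$, and for large $L$ this ball lies in $\U$. The leaves have uniformly bounded geometry, and each lies in a slab of thickness $2d_0$. Hence $\vol O$ is bounded below and $\vol\Sigma_{t_2}$ is bounded above, independently of $p$ and $L$. The right hand side of~\eqref{eq:lower} thus stays away from zero while $t_2-t_1\to\infty$, and uniform decay is impossible.

\section{Results}
\label{sec:results}

\noindent
We can now state what has been proved. A solution always means a smooth solution of~\eqref{eq:sub} on the part of the domain between two leaves $\Sigma_{t_1}$ and $\Sigma_{t_2}$, $t_1<t_2$. No boundary condition is imposed on it.

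\begin{theorem}
\label{thm:main}
For a domain $\U$ satisfying D.1 and D.2, the following are equivalent.
\begin{enumerate}
\item[(a)] The escape condition E holds.
\item[(b)] There are an admissible foliation and a function $\vartheta$, with $\vartheta(s)\to0$ as $s\to\infty$, such that every solution satisfies
\[
\|\F\|_{L^2(\Sigma_{t_2})}\le\vartheta(t_2-t_1)\,\|\F\|_{L^2(\Sigma_{t_1})} .
\]
\item[(c)] There is a constant $C$ such that for every $\gamma\ge1$ there is an admissible foliation on which every solution decays at the rate $\gamma$, in $L^2$ according to~\eqref{eq:L2} and pointwise according to~\eqref{eq:sup}.
\end{enumerate}
The foliations in (c) can be chosen such that $|t-T|$, $N$, $1/N$ and $n(T)$ are bounded independently of $\gamma$, and $|\chi|+|a|\le C\gamma$. If the metric is independent of $T$, they can be chosen stationary.
\end{theorem}

\noindent
Indeed, sections~\ref{sec:concave} to~\ref{sec:decay} show that (a) implies (c) with the additional properties. Clearly (c) implies (b), and section~\ref{sec:obstruction} shows that (b) implies (a). The last step uses only solutions which vanish near $\B$, so absorbing boundary conditions cannot make up for a failure of~E.

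Without a boundary, only expansion can help.

\begin{theorem}
\label{thm:closed}
For every smooth foliation by closed space-like leaves,
\[
\sup_{\F\ne0}\frac{\|\F\|_{L^2(\Sigma_{t_2})}}{\|\F\|_{L^2(\Sigma_{t_1})}}
\ge\Bigl(\frac{\vol\Sigma_{t_1}}{\vol\Sigma_{t_2}}\Bigr)^{5/6}.
\]
Equality holds for the standard foliation of a Robertson-Walker space-time.
\end{theorem}

\noindent
The inequality is~\eqref{eq:lower} with $O=\Sigma_{t_1}$. In the Robertson-Walker case we have $N=1$, $a=0$ and $\chi=\frac13\theta h$ with $\theta=\frac d{dt}\log\vol\Sigma_t$. Then~\eqref{eq:balance} gives $\frac d{dt}\|\F\|^2=-\frac53\theta\|\F\|^2$.

Finally, section~\ref{sec:frozen} and appendix~\ref{sec:hurwitz} establish both forms of the conjecture in~\cite{FV}.

\begin{theorem}
\label{thm:frozen}
The frozen system is asymptotically stable at all frequencies if and only if RH.5 and RH.6 hold. In that case its optimal uniform decay rate is given by~\eqref{eq:frozen}, and the four coefficients $K_0,K_2,K_4,K_6$ of the third Hurwitz determinant are positive for every direction of $k$.
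\end{theorem}

\subsection{Geometric interpretation}

The leaves in Theorem~\ref{thm:main} are smoothed and slightly flattened versions of the boundary of the causal past of a cross section just outside $\B$. Their tilt relative to the reference slices stays bounded as the rate increases. Faster decay comes from rounding the creases more sharply.

If the metric is independent of $T$, the time bound in E is automatic. An event which can reach $\B$ can also reach the open set $\{\varrho>0\}$, and so can its neighbours within the same time. Compactness of $\Sigma$ then provides $L$. Thus a stationary domain admits a stabilising foliation exactly when it contains no event hidden from its boundary.

\subsection{A boosted foliation of anti-de Sitter space}

The frozen conditions do not decide the behaviour of the actual solutions. Consider
\[
g=x^{-2}(-ds^2+dx^2+dy^2+dz^2),\qquad x>0,\qquad t=s+\tfrac25x,
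\]
with $y$ and $z$ periodic. With $\Gamma=(1-\frac4{25})^{-1/2}$, the conformal transformation from flat space gives $\chi=\frac25\Gamma h$ and $|a|=\Gamma$. The eigenvalues of $H$ are $-\frac85\Gamma$ and $(-\frac85\pm\frac32)\Gamma$. So RH.5 and RH.6 hold uniformly, with $\lambda_+=-\Gamma/10$ at every point.

In the flat metric the normal observers have velocity $-\frac25$. A plane wave with velocity $\frac12$ relative to them has $dx/ds=\frac18$. By conformal invariance,
\[
\F=x^3f(x-s/8)\,(dy+i\,dz)
\]
solves~\eqref{eq:sub} for every smooth $f$. Let $f\ne0$ have compact support in $(0,\infty)$. Then the pulse moves away from the conformal boundary, and $|\F|=\sqrt2\,x^4|f|$ grows like $t^4$ along it. Its $L^2$ norm grows like $t^{5/2}$. Hence the frozen conditions are not sufficient.

Nor are they necessary. Condition RH.5 implies $\theta>0$. A compactly supported change of the conformal factor can make $\theta$ negative at any given point, while it affects only the constants in~\eqref{eq:L2} and~\eqref{eq:sup}.

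\subsection{Foliations of black hole space-times}

Consider the Kerr metric with mass $M>0$ and rotation parameter $|\mathsf a|\le M$. Let $\Delta=r^2-2Mr+\mathsf a^2$, and let $r_+$ be its larger root. As reference time we take a hyperboloidal one of the usual kind~\cite{Zen},
\[
T=t_{\mathrm{BL}}-\int q(r)\,\frac{r^2+\mathsf a^2}\Delta\,dr,\qquad
1-q^2\ge\frac{(M^2+\mathsf a^2)\Delta}{(r^2+\mathsf a^2)^2} .
\]
Here $q$ is smooth, negative near $r_+$ and positive near infinity, and equality holds near both ends. The azimuth is shifted by $-\int q\,\mathsf a\,\Delta^{-1}dr$. Near the two ends these coordinates differ from the ingoing and outgoing Kerr coordinates by smooth functions of $1/r$. With $\Theta$ the polar angle, we have $(r^2+\mathsf a^2\cos^2\Theta)\,g^{-1}(dT,dT)\le-M^2$.

So the conformal metric $r^{-2}g$ satisfies D.1 on $0\le1/r\le1/r_+$. The boundary consists of the future horizon and future null infinity, and D.2 holds. Every interior event reaches the horizon along an ingoing principal null geodesic. By Theorem~\ref{thm:main}, \emph{every Kerr exterior has stationary foliations, from the horizon to null infinity, on which all solutions of~\eqref{eq:sub} that are smooth in the conformal picture decay at a prescribed rate}. The same holds if the domain is cut off at a finite radius.

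The choice of foliation matters here. On the Painlev\'e-Gullstrand slices $r\ge2M$ of the Schwarzschild space-time, $N=1$, $h$ is flat, and
\[
n=\del_t-\sqrt{2M/r}\,\del_r,\qquad\chi=\sqrt{2M/r^3}\,\operatorname{diag}(\tfrac12,-1,-1).
\]
The speed $\frac12$ is a simple characteristic root, so geometric optics~\cite{Lax} provides outgoing radial wave packets. They are polarised tangentially to the spheres and follow $dr/dt=\frac12-\sqrt{2M/r}$. A packet which starts close enough to $r=8M$ stays near that radius for any given time. For tangential $\F$ the right hand side of~\eqref{eq:balance} is $2\sqrt{2M/r^3}\,|\F|^2$, which equals $|\F|^2/(8M)$ at $r=8M$. Hence the $L^2$ norm of the solution operator on these slices is at least $e^{t/(16M)}$.

\section{Conclusion}
\label{sec:conclusion}

\noindent
We have determined when the decoupled subsidiary system of the Weyl equations can be stabilised by the time foliation. The answer depends only on the causal structure of the domain. Either no admissible foliation gives uniform decay, or every exponential rate is possible. The frozen approximation of~\cite{FV} is not used for this, and no connection coefficient is neglected.

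We have kept the other simplification of~\cite{FV}, the decoupling. Equation~\eqref{eq:sub} is exact for a Weyl field on a conformally flat background. In general the other constraints contribute a source, $\cL\F=\mathcal S$. By~\eqref{eq:balance} and the proof of~\eqref{eq:energy}, this adds
\[
C_\gamma\int_{t_1}^{t_2}e^{-\gamma(t_2-t)}\|\mathcal S\|_{L^2(\Sigma_t)}\,dt
\]
to the right hand side of~\eqref{eq:L2}. We make no claim about the decay of those other constraints, and hence none about the full Einstein system.

There are also practical limitations. The foliation at an event depends on the metric for a bounded time to its future, so it is not yet a gauge condition for a space-time which is still being computed. Moreover, a rate $\gamma$ comes with layers of width of order $1/\gamma$, which a code would have to resolve. We have carried out no numerical tests.

The construction uses little of the particular equation, and it may be useful for other formulations. Its steps are these:
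\begin{enumerate}
\item Find a current for the subsidiary system which lies uniformly inside the light cone.
\item Weight it with a power of the lapse such that concave time functions are dissipative.
\item Take as time function a smoothed arrival time at the boundary.
\item Balance transport against dilution by means of the variance of the competing gradients.
\end{enumerate}
Only the first two steps depend on the field equations.

\appendix

\section{The third Hurwitz determinant}
\label{sec:hurwitz}

\noindent
Following~\cite{FV}, write $\det(\cP-iz)=p_1(z)+ip_2(z)$ with real polynomials of formal degree three. The determinant $\cD_6$ is the Sylvester determinant of $p_2$ and $p_1$ with its rows interlaced. Interlacing is an odd permutation, so $\cD_6=-\Res(p_2,p_1)$.

If $\lambda_j$ are the eigenvalues of $\cP$, then $p_2-ip_1=\prod_j(z+i\lambda_j)$ and $p_2+ip_1=\prod_j(z-i\bar\lambda_j)$. We compute the resultant of these two polynomials once by row operations and once from their roots, and find
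\[
(2i)^3\Res(p_2,p_1)=(-i)^9\prod_{j,l}(\lambda_j+\bar\lambda_l).
\]
This gives the complex analogue of Orlando's formula~\cite{Gant},
\[
8\,\cD_6=\prod_{j,l}(-\lambda_j-\bar\lambda_l).
\]
The product is the determinant of the Lyapunov map $X\mapsto-(\cP X+X\cP^*)$ on the nine-dimensional real space of Hermitian matrices. We equip this space with the scalar product $\tr(XX')$.

Write $\cP=H+|k|A$, where $A=\frac12u\times{}$ for a unit vector $u$. The Lyapunov map is $\mathcal G+|k|\mathcal A$ with
\[
\mathcal GX=-(HX+XH),\qquad\mathcal AX=XA-AX .
\]
Under RH.5 and RH.6 the map $\mathcal G$ is symmetric and positive definite. The map $\mathcal A$ is antisymmetric. Its kernel has dimension three, because $A$ is anti-Hermitian with distinct eigenvalues. So $\mathcal G^{-1/2}\mathcal A\,\mathcal G^{-1/2}$ has a triple eigenvalue $0$ and three pairs $\pm i\nu_j$ with $\nu_j>0$. Therefore
\[
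\cD_6=\tfrac18\det\mathcal G\,\prod_{j=1}^3\bigl(1+\nu_j^2|k|^2\bigr)=K_0+K_2|k|^2+K_4|k|^4+K_6|k|^6,
\]
and all four coefficients are positive.

\section{Wave packets along the normal curves}
\label{sec:packets}

\noindent
Here we prove~\eqref{eq:lower} by the method of geometric optics~\cite{Lax}. The normal curves map $O$ diffeomorphically onto a subset of $\Sigma_{t_2}$. Let $\cJ$ be the volume Jacobian of the normal flow, so that $\cJ=1$ at $t_1$ and $n(\log\cJ)=\theta$. There is a point $o\in O$ on whose normal curve
\begin{equation}
\label{eq:jac}
\cJ(t_2)\le\vol\Sigma_{t_2}/\vol O .
\end{equation}

Near this curve take a real phase $\varphi$ with $n(\varphi)=0$ and $D\varphi\ne0$, and put $e=D\varphi/|D\varphi|$. Let $A$ be a real solution of
\begin{equation}
\label{eq:amp}
n(A)=\M(e,e)\,A
\end{equation}
whose data are supported near $o$. Since $e\cdot\del e=0$ and $e\cdot\curl e=0$, equation~\eqref{eq:amp} says that $e\cdot\cL(Ae)=0$. Hence there is a smooth field $G$, supported in the support of $A$, with $\frac12D\varphi\times G=\cL(Ae)$. For any field $X$ we have $\cL(e^{i\nu\varphi}X)=e^{i\nu\varphi}(\cL X-\frac\nu2D\varphi\times X)$. It follows that
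\[
\F_\nu:=e^{i\nu\varphi}\bigl(Ae+\nu^{-1}G\bigr)\qquad\text{satisfies}\qquad\cL\F_\nu=\nu^{-1}e^{i\nu\varphi}\cL G .
\]

The causal future of the initial support does not meet $\B$ up to the time $t_2$. By the standard theory of symmetric hyperbolic systems, there is therefore a smooth exact solution with the same data as $\F_\nu$ which vanishes near $\B$. By~\eqref{eq:balance} and Gronwall's inequality it differs from $\F_\nu$ by $O(1/\nu)$ in $L^2$. As $\nu\to\infty$, its squared norm on $\Sigma_t$ tends to $\int_OA^2\cJ\,d\!\vol$, where the integrand is evaluated at time $t$ on the normal curves.

From~\eqref{eq:amp} and $n(\varphi)=0$ we obtain
\[
n\bigl(\log(A^2\cJ)\bigr)=\chi(e,e)-2\theta,\qquad n(\log|D\varphi|)=-\chi(e,e).
\]
Thus $A^2\cJ^3|D\varphi|$ is constant along the normal curves. If we now shrink the support of $A$ to the curve through $o$, the ratio of the squared norms at $t_2$ and $t_1$ tends to
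\[
\frac{|D\varphi|(t_1)}{|D\varphi|(t_2)}\;\cJ(t_2)^{-2}.
\]
The direction of $D\varphi$ at $o$ is still free. We choose it so that the first factor is the largest singular value of the differential of the normal flow. The product of the three singular values is $\cJ(t_2)$, so the largest is at least $\cJ(t_2)^{1/3}$. The ratio of the squared norms is then at least $\cJ(t_2)^{-5/3}$ in the limit, and~\eqref{eq:jac} gives~\eqref{eq:lower}.

\end{document}
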